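\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Bernstein's Inequality for Polynomials of Independent Random Variables with Sharp Dependence on the Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Bernstein inequality for general polynomials of independent random variables in which all constants are absolute. Its Gaussian term is $\sqrt{2\tau \Var f}$, exactly as for sums. Its other terms involve the smoothness parameters of Kim and Vu, in the form used by Schudy and Sviridenko. The factor $R^q$ that Schudy and Sviridenko lose in every term for a polynomial of power $q$ is replaced by explicit coefficients, and we give matching lower bounds for these. The inequality applies to bounded, log-concave, Poisson and other variables, and it settles their question about a variance bound for polynomials that are not multilinear. For arbitrary moment bounded variables we strengthen their main theorem under its own hypotheses, and we show that the variance cannot be used in that generality.
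\end{abstract}

\section{Introduction}

Tail bounds for functions of independent random variables are a basic tool in combinatorics, algorithms and statistics. The model for many of them is Bernstein's inequality. If $f$ is a sum of independent random variables, each within distance $J$ of its mean, then
\[
\Pr\left[|f-\E f|>\sqrt{2\tau\Var f}+J\tau\right]\le 2e^{-\tau}.
\]
The first term is the one predicted by the central limit theorem, and the second accounts for large summands.

In a polynomial, the worst-case effect of one variable is usually far larger than its typical effect. Kim and Vu \cite{KV,Vu} showed that expected partial derivatives can be used in its place. Schudy and Sviridenko \cite{SS1} removed the dependence on the number of variables from this bound and extended it to unbounded variables. In a second paper \cite{SS2} they brought in the variance for multilinear polynomials.

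Two problems remained. First, both papers lose a factor $R^q$ in every term, where $q$ is the power of the polynomial and $R$ is a constant. The lower bound in \cite{SS1} does not determine the dependence on $q$. Second, the variance bound was not extended to general polynomials. The authors of \cite{SS2} expected an extension to hold, but to need a new hypothesis on the variables. We address both problems with one inequality.

\subsection{Our Results}

We begin with multilinear polynomials $f(x)=\sum_h w_h\prod_{v\in h}x_v$, where $h$ ranges over subsets of $[n]$ of size at most $q$ and the $w_h$ are real. For independent random variables $Y=(Y_1,\dots,Y_n)$, the smoothness parameters are
\[
\mu_r=\max_{|h_0|=r}\ \sum_{h\supseteq h_0}|w_h|\prod_{v\in h\setminus h_0}\E|Y_v|,\qquad 0\le r\le q .
\]
We abbreviate $f(Y)$ to $f$ and write $\|\cdot\|$ for the $L^2$ norm. The first of the following two conditions is from \cite{SS1}.

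\begin{definition}
A random variable $Z$ with finite moments is \emph{moment bounded} with parameter $L>0$ if $\E|Z|^i\le iL\,\E|Z|^{i-1}$ for all integers $i\ge1$. It is \emph{strongly moment bounded} with parameter $L$ if, for every $d\ge0$ and every polynomial $P$ of degree at most $d$,
\[
\|Z\,P(Z)\|\le (d+1)L\,\|P(Z)\|.
\]
\end{definition}

The second condition implies the first. Section \ref{sec:examples} shows that it holds for bounded variables, for variables with a log-concave density, and for Poisson, binomial and geometric variables. In particular Boolean variables satisfy it with $L=1$, whatever their means. Throughout, $R$ denotes an absolute constant.

\begin{theorem}\label{thm:multi}
Let $Y_1,\dots,Y_n$ be independent and strongly moment bounded with parameter $L$, and let $f$ be multilinear of total power at most $q$. For every $\tau>0$,
\[
\Pr\left[|f-\E f|>\sqrt{2\tau\Var f}+\max_{r\in[q]}\mu_r\left(\frac{RLq(\tau+r)}{r^2}\right)^r\right]\le e^{2-\tau}.
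\]
\end{theorem}

For example, suppose that $|Y_v|\le1$ and $\mu_r\le\rho^{r-1}\mu_1$ for all $r\ge1$. For $1\le\tau\le 1/(2Rq\rho)$ the deviation is at most $\sqrt{2\tau\Var f}+2Rq\mu_1\tau$. This is the classical inequality with $J=2Rq\mu_1$, and it allows $q$ to be of order $1/\rho$.

Now let $f$ be a general polynomial of total power at most $q$ in which no variable has power more than $\Gamma$. The parameters $\mu_r$ are those of \cite{SS1}, recalled in Section \ref{sec:defs}. Put
\[
\Gamma_r=\min(\Gamma,r),\qquad b_r=\Gamma_r+\frac qr,\qquad \kappa_r=1+\frac{\tau}{r}.
\]
Our main result contains Theorem \ref{thm:multi} as the case $\Gamma=1$.

\begin{theorem}\label{thm:main}
Let $Y_1,\dots,Y_n$ be independent and strongly moment bounded with parameter $L$, and let $f$ have total power at most $q$ and maximal variable power at most $\Gamma$. For every $\tau>0$,
\[
\Pr\left[|f-\E f|>\sqrt{2\tau\Var f}+\max_{r\in[q]}\mu_r\,(RL\,b_r\kappa_r)^r\right]\le e^{2-\tau}.
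\]
\end{theorem}

Under the hypotheses of \cite{SS1} alone we obtain the following.

\begin{theorem}\label{thm:mb}
Let $Y_1,\dots,Y_n$ be independent and moment bounded with parameter $L$, and let $f$ be as in Theorem \ref{thm:main}. For every $\tau>0$,
\[
\Pr\left[|f-\E f|>\max_{r\in[q]}\sqrt{\tau\mu_0\mu_r(RL\,b_r)^r}+\max_{r\in[q]}\mu_r\,(RL\,b_r\kappa_r)^r\right]\le e^{2-\tau}.
\]
\end{theorem}

The variance cannot be used in Theorem \ref{thm:mb}, even for centered variables and with arbitrary constants. So Theorem \ref{thm:main} does need a stronger hypothesis.

\begin{theorem}\label{thm:counter}
For every $K\ge1$ there are $\tau\ge1$ and independent symmetric variables $Y_1,\dots,Y_n$, moment bounded with parameter $2$, such that $f=\sum_vY_v^2$ satisfies
\[
\Pr\left[f-\E f>K\sqrt{\tau\Var f}+K\tau^2(\mu_1+\mu_2)\right]>Ke^{-\tau}.
\]
\end{theorem}

The constant $\sqrt2$ in Theorem \ref{thm:main} is optimal by the central limit theorem. Our last result shows that both summands of $b_r\kappa_r=(q/r)\kappa_r+\Gamma_r\kappa_r$ have the right order.

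\begin{theorem}\label{thm:LB}
For every $K\ge1$ there is $A>1$ with the following property. Fix $q,\Gamma,\tau$ and numbers $0\le\theta_j\le Kb_j\kappa_j$ for $j\in[q]$, and consider the inequality
\begin{equation}\label{eq:LB}
\Pr\left[f-\E f>\max_{j\in[q]}\sqrt{\tau\mu_0\mu_j(Kb_j)^j}+\max_{j\in[q]}\mu_j\theta_j^{\,j}\right]\le e^{2-\tau}.
\end{equation}
\begin{enumerate}
\item Let $\Gamma=1$, $A\le r\le q$ and $\tau\ge Ar$. If \eqref{eq:LB} holds for all multilinear polynomials of power $q$ with nonnegative coefficients in independent uniform $0/1$ variables, then $\theta_j\ge b_j\kappa_j/A^2$ for some $j\in[r/A,r]$.
\item Let $\tau$ be large enough in terms of $q$ and $K$. If \eqref{eq:LB} holds for all monomials of total power at most $q$ and maximal variable power at most $\Gamma$ in independent standard exponential variables, then $\theta_r\ge\Gamma_r\kappa_r/7$ for every $r\in[q]$.
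\end{enumerate}
\end{theorem}

For large $K$ the first term in \eqref{eq:LB} is at least $\sqrt{2\tau\Var f}$ (Lemma \ref{lem:var}), so these lower bounds apply to Theorem \ref{thm:main} as well as to Theorem \ref{thm:mb}. They concern the coefficients in the stated ranges of $\tau$. We do not claim that the bounds are attained for every prescribed sequence $\mu_0,\dots,\mu_q$. Nor do we pursue the logarithmic gains that are possible in the far tail for bounded variables \cite{Warnke,DHWZ}.

\subsection{Sketch of Our Methods}

The proofs in \cite{SS1,SS2} expand one high moment of $f$ and count hypergraphs. We instead bound the norm of multiplication by a polynomial, acting on polynomials of low degree.

Suppose that $W$ has degree $s$ and that $\|Wu\|\le\eps^s\lambda\|u\|$ for all $u$ of degree at most $\tau$. With $k=\lceil\tau/s\rceil$ we get $\|W^k\|\le(\eps^s\lambda)^k$, and hence $\Pr[|W|>\lambda]\le\eps^{2\tau}$. Thus a part of degree $s$ needs only about $\tau/s$ moments, provided that its norm carries the spare factor $\eps^s$. This is the origin of $\kappa_r$.

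In the basis of orthogonal polynomials, a monomial can create, annihilate or preserve each of its variables. This splitting is standard in quantum probability \cite{AB}. All terms except pure creation and pure annihilation are controlled by matrices obtained by flattening the coefficients of $f$, as in the theory of chaoses \cite{Latala}. A weighted Schur test bounds these matrices by the $\mu_r$, with the spare factor.

The pure terms carry the variance and have no spare factor. For them we use a martingale, as Kim and Vu did, together with Freedman's method \cite{Freedman}. The point is that the \emph{fluctuation} of the conditional variance does have the spare factor, so the argument above applies to it.

\subsection{Definitions}\label{sec:defs}

We identify a monomial $x^h=\prod_vx_v^{h_v}$ with its vector of powers $h\in\mathbb Z_{\ge0}^n$, which we call a \emph{hyperedge}. Its vertex set is $\cV(h)=\{v:h_v>0\}$, its cardinality is $\eta(h)=|\cV(h)|$, and its total power is $|h|=\sum_vh_v$. We write $h\perp h'$ if the vertex sets are disjoint, and we put $m(h)=\E|Y^h|$. For $f(x)=\sum_hw_hx^h$,
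\[
\mu_r=\mu_r(f,Y)=\max_{|h_0|=r}\ \sum_{h\perp h_0}|w_{h_0+h}|\,m(h).
\]
The letter $C$ denotes an absolute constant that may change from line to line. The norm of a matrix is its Euclidean operator norm.

\subsection{Comparison with Known Concentration Inequalities}

\subsubsection{The inequalities of Schudy and Sviridenko}

The main theorem of \cite{SS1} has the hypotheses of Theorem \ref{thm:mb}. With the same probability $e^{2-\tau}$, it gives the deviation
\[
\max_{r\in[q]}\max\left\{\sqrt{\tau\mu_0\mu_r(L\Gamma)^rR^q},\ \mu_r(\tau L\Gamma)^rR^q\right\}.
\]
Theorem \ref{thm:mb} implies this, because $b_r^r\le\Gamma^re^q$ and $\kappa_r\le2\tau$ for $\tau\ge1$. The gains are at both ends.
\begin{enumerate}
\item For fixed $r$, the dependence on $q$ drops from exponential to polynomial.
\item For large $r$, the coefficient is smaller by a factor of order $r^r$ once $\tau\ge r$. For instance, the term $r=q$ contributes $\exp(-cq(\lambda/\mu_q)^{1/q}/(L\Gamma))$ to the far tail, where $c>0$ is absolute. In \cite{SS1} the factor $q$ in this exponent is absent.
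\end{enumerate}
For multilinear $f$, and variables such that $Y_v-\E Y_v$ is moment bounded, the deviation in \cite{SS2} is the maximum of $\sqrt{R^q\tau\Var f}$ and the numbers $\mu_r(\tau L)^rR^q$. For strongly moment bounded variables, Theorem \ref{thm:main} has the same two gains, replaces $R^q$ by $2$ in the Gaussian term, and allows general polynomials.

\subsubsection{Other inequalities}

H\k{a}z{\l}a and Holenstein \cite{HH} give an upper tail bound for polynomials with positive coefficients in $[0,1]$-valued variables. It too avoids a loss exponential in $q$, and it is tight for elementary symmetric polynomials, but it is one-sided and does not involve the variance. Bernstein inequalities with a sharp Gaussian term are known for functions with bounded first and second differences \cite{Maurer} and for certain $U$-statistics of growing order \cite{Minsker}.

A second line of work uses tensor norms of the coefficients. It includes Gaussian chaoses \cite{Latala}, $U$-statistics \cite{Adamczak}, and general polynomials in subgaussian and subexponential variables \cite{AW,GSS}. Recently Dai and Wang \cite{DW} treated sparse variables, Dai, He, Wang and Zhu \cite{DHWZ} obtained logarithmic gains for bounded chaoses, and Meller \cite{Meller} proved two-sided moment estimates for chaoses with regular moment growth. For fixed $q$ these results can be much stronger than any bound in terms of the $\mu_r$, since they detect cancellation. However, every term in them, including the Gaussian one, carries a constant that depends on $q$.

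\subsection{Paper Outline}

Section \ref{sec:flat} bounds the flattenings of $f$. Section \ref{sec:mult} turns these bounds into bounds on multiplication operators and on the conditional variance. Theorems \ref{thm:main} and \ref{thm:mb} are proved in Sections \ref{sec:proof} and \ref{sec:mb}. Section \ref{sec:examples} gives examples of strongly moment bounded variables, and Section \ref{sec:tight} proves Theorems \ref{thm:counter} and \ref{thm:LB}.

\section{Flattening Lemma}\label{sec:flat}

In Sections \ref{sec:flat}--\ref{sec:proof} we fix the data of Theorem \ref{thm:main}. Replacing $Y_v$ by $Y_v/L$ and $w_h$ by $L^{|h|}w_h$ multiplies $\mu_r$ by $L^r$, so we may assume that $L=1$. We may also assume that $\tau>2$ and that $f$ is not almost surely constant. Put
\[
S=\sqrt{\Var f},\qquad M=\max_{r\in[q]}\mu_r(Rb_r\kappa_r)^r,\qquad \Delta=M/\sqrt\tau .
\]
We use a sufficiently small absolute constant $\eps>0$ and choose $R$ large in terms of $\eps$. The constants $C$ depend on neither.

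\subsection{The orthogonal expansion}

Let $\pi_{v,a}$ be the monic orthogonal polynomial of degree $a$ for $Y_v$. Put $\omega_{v,a}=\|\pi_{v,a}(Y_v)\|$ and $p_{v,a}=\pi_{v,a}(Y_v)/\omega_{v,a}$. If $Y_v$ takes finitely many values, we use only degrees smaller than the number of values. For a hyperedge $\alpha$, let $p_\alpha=\prod_vp_{v,\alpha_v}$ and $\omega_\alpha=\prod_v\omega_{v,\alpha_v}$.

The $p_\alpha$ with $|\alpha|\le D$ form an orthonormal basis of the space $\cP_D$ of polynomials in $Y$ of total power at most $D$. We write $\hat u(\alpha)=\E[up_\alpha]$. Note that $\hat f(\alpha)=0$ unless $|\alpha|\le q$ and all $\alpha_v\le\Gamma$.

For $s\in[q]$ and a hyperedge $\gamma$, define a matrix with rows and columns indexed by hyperedges:
\[
F_{s,\gamma}(\alpha,\beta)=|\hat f(\alpha+\beta+\gamma)|\;\kappa_s^{(\eta(\alpha)+\eta(\beta))/2}\;\frac{(b_s\kappa_s)^{|\gamma|}}{\omega_\gamma}
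\]
if $\alpha,\beta,\gamma$ are pairwise disjoint, $|\alpha+\beta+\gamma|=s$, $\alpha+\gamma\ne0$ and $\beta+\gamma\neq0$. All other entries are zero.

\begin{lemma}[Flattening Lemma]\label{lem:flat}
If $R$ is large enough in terms of $\eps$, then $\|F_{s,\gamma}\|\le\eps^sM$ for all $s$ and $\gamma$.
\end{lemma}

\begin{proof}
Put $w'_h=\sum_{h'\perp h}w_{h+h'}\E[Y^{h'}]$. There are at most $\binom qj$ ways to single out $j$ vertices of a monomial of $f$. Hence for every $h_0$ and $j\ge0$,
\begin{equation}\label{eq:basic}
\sum_{h\perp h_0,\ \eta(h)=j}|w'_{h_0+h}|\,m(h)\le\binom qj\mu_{|h_0|}.
\end{equation}
Write $h\sqsupseteq\delta$ if $\cV(h)=\cV(\delta)$ and $h\ge\delta$ coordinatewise. Since $p_{v,a}$ is orthogonal to all lower powers of $Y_v$,
\[
\hat f(\delta)=\sum_{h\sqsupseteq\delta}w'_h\,\E[Y^hp_\delta].
\]

Take $\delta=\alpha+\beta+\gamma$ and write $h=A+B+H$ with $A\sqsupseteq\alpha$, $B\sqsupseteq\beta$, $H\sqsupseteq\gamma$. Let $t=|h|$. If $w'_h\ne0$, then $s\le t\le q$ and all powers in $h$ are at most $\Gamma_t$. By Cauchy--Schwarz and parts 1 and 4 of Lemma \ref{lem:tech} below,
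\begin{equation}\label{eq:onevar}
|\E[Y^Ap_\alpha]|^2\le4^{|A|}\,\Gamma_t^{|A|-\eta(A)}m(A),\qquad
|\E[Y^Hp_\gamma]|\le3^{|H|}\,\Gamma_t^{|H|-|\gamma|}\omega_\gamma,
\end{equation}
and the first bound also holds for $B$ and $\beta$. We have $\kappa_s\le(t/s)\kappa_t$, $b_s\le(t/s)b_t$ and $(t/s)^s\le e^t$. So the contribution of $h$ to $F_{s,\gamma}(\alpha,\beta)$ is at most
\begin{equation}\label{eq:contrib}
C^t\,|w'_{A+B+H}|\sqrt{m(A)m(B)}\cdot\sqrt{\psi(A)\psi(B)}\,(b_t\kappa_t)^{|H|},\qquad \psi(A)=\kappa_t^{|A|}\Gamma_t^{|A|-\eta(A)}.
\end{equation}

Group the terms by their \emph{type} $(H,|A|,|B|,\eta(A),\eta(B))$. At most $2^t$ hyperedges of total power at most $t$ have a given vertex set, so there are at most $C^t$ types for each $t$. Fix a type, and put $r=|A|+|H|$ and $r'=|B|+|H|$. Then $1\le r,r'\le t$ and $r+r'\ge t$.

Let $x,y$ be unit vectors. Put $x^*_A=\sum_{\alpha:A\sqsupseteq\alpha}|x_\alpha|$, and define $y^*_B$ in the same way. Each $A$ involves at most $2^t$ indices $\alpha$, and each $\alpha$ occurs for at most $2^t$ indices $A$. So $x^*$ and $y^*$ have Euclidean norm at most $2^t$. Summing over disjoint $A,B$ of the given type, Cauchy--Schwarz and \eqref{eq:basic} give
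\begin{align*}
\sum_{A,B}|w'_{A+B+H}|\sqrt{m(A)m(B)}\,x^*_Ay^*_B
&\le\Big(\sum_{A,B}|w'_{A+B+H}|m(B)(x^*_A)^2\Big)^{1/2}\Big(\sum_{A,B}|w'_{A+B+H}|m(A)(y^*_B)^2\Big)^{1/2}\\
&\le4^t\left(\binom q{\eta(B)}\mu_r\binom q{\eta(A)}\mu_{r'}\right)^{1/2}.
\end{align*}
Since $\binom qj\le q^j/j!\le e^t(q/t)^j$, we have $\psi(A)\binom q{\eta(A)}\le e^t(b_t\kappa_t)^{|A|}$, and likewise for $B$. By \eqref{eq:contrib}, the type contributes at most
\[
C^t\left(\mu_r(b_t\kappa_t)^r\cdot\mu_{r'}(b_t\kappa_t)^{r'}\right)^{1/2}
\]
to the norm. Finally $b_t\le(t/r)b_r$ and $\kappa_t\le\kappa_r$, so $\mu_r(b_t\kappa_t)^r\le e^tR^{-r}M$, and likewise for $r'$. Summing over all types gives $\|F_{s,\gamma}\|\le\sum_{t\ge s}C^tR^{-t/2}M$, which proves the lemma.
\end{proof}

\subsection{A technical lemma}

\begin{lemma}\label{lem:tech}
Let $Z$ be strongly moment bounded with parameter $1$, and define $\pi_a,\omega_a,p_a$ for $Z$ as above. Then $Z$ is moment bounded with parameter $1$. Moreover, for integers $a,t,j\ge1$ and every polynomial $P=P(Z)$ of degree at most $d$:
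\begin{enumerate}
\item $\E Z^{2t}\le4^tt^{t-1}\E|Z|^t$;
\item $\E[P^2|Z|^j]\le(d+j)^j\,\E P^2$;
\item $|\pi_a(y)|\le(|y|+a)^a$ for real $y$, and $\|\pi_a(Z)P\|\le(2(d+a))^a\|P\|$;
\item $|\E[Z^tp_a]|\le3^tt^{t-a}\omega_a$ if $a\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z$ is not almost surely zero. The ratios $\E|Z|^i/\E|Z|^{i-1}$ are nondecreasing in $i$. With $k=\lfloor i/2\rfloor$, the $i$th ratio is therefore at most $\|Z^{k+1}\|/\|Z^k\|\le k+1\le i$. This is moment boundedness. It gives $\E Z^{2t}\le(2t)^t\E|Z|^t$, which implies part 1. Part 2 follows from $\E[P^2|Z|^j]\le\|P\|\,\|Z^jP\|$.

The zeros of $\pi_a$ are real. If $x$ is one of them and $Q(y)=\pi_a(y)/(y-x)$, then $\E[(Z-x)Q(Z)^2]=0$, so $|x|\le a$. Multiplying by the $a$ linear factors of $\pi_a$ one at a time gives part 3.

For part 4, use the three-term recurrence
\begin{equation}\label{eq:rec}
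Z\pi_k(Z)=\pi_{k+1}(Z)+x_k\pi_k(Z)+z_k\pi_{k-1}(Z).
\end{equation}
Here $x_k=\E[Zp_k^2]$ and $z_k=(\E[Zp_{k-1}p_k])^2$, so $|x_k|\le k+1$ and $z_k\le k^2$. Starting from $\pi_0=1$ and applying \eqref{eq:rec} $t$ times expresses the coefficient of $\pi_a$ in $Z^t$ as a sum over at most $3^t$ paths. A path with $i$ level steps and $i'$ down steps has $i+2i'=t-a$, and its weight is at most $t^{i+2i'}$ in absolute value. The coefficient equals $\E[Z^tp_a]/\omega_a$.
\end{proof}

\section{Multiplication and Conditional Variance Lemmas}\label{sec:mult}

Let $\mathbf e_i$ be the $i$th unit vector. The letter $\sigma$ will denote a hyperedge $a\mathbf e_i$ with $a\ge1$, and $\alpha\prec\sigma$ will mean that $\cV(\alpha)\subseteq[i-1]$. Every nonzero hyperedge is uniquely of the form $\alpha+\sigma$ with $\alpha\prec\sigma$. For $s\in[q]$ define
\[
\xi_{\sigma,s}=\sum_{\alpha\prec\sigma,\ |\alpha+\sigma|=s}\hat f(\alpha+\sigma)p_\alpha,\qquad V_s=\sum_{|\delta|=s}\hat f(\delta)^2 .
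\]
Then $f-\E f=\sum_{\sigma,s}p_\sigma\xi_{\sigma,s}$ and $S^2=\sum_sV_s$. The \emph{creation part} of multiplication by $\xi_{\sigma,s}$ is the linear map
\[
\xi^+_{\sigma,s}:\ p_\nu\longmapsto\sum_{\alpha\prec\sigma,\ |\alpha+\sigma|=s,\ \alpha\perp\nu}\hat f(\alpha+\sigma)p_{\alpha+\nu}.
\]
We collect these into the maps $G_su=(\xi_{\sigma,s}u)_\sigma$, $G_s^+u=(\xi^+_{\sigma,s}u)_\sigma$ and $T_s=G_s-G_s^+$. They take values in the orthogonal direct sum of copies of $L^2$ indexed by $\sigma$.

\subsection{Multiplication on polynomials of low degree}

\begin{lemma}[Multiplication Lemma]\label{lem:mult}
Let $s\le\ell$, and let $u\in\cP_{2(\tau+\ell)}$ satisfy $\|u\|=1$. Then
\begin{align}
\|\xi_{\sigma,s}u\|&\le C^\ell\eps^sM\,\omega_\sigma(b_s\kappa_s)^{-|\sigma|},\label{eq:Ma}\\
\|T_su\|&\le C^\ell\eps^s\Delta,\label{eq:Mb}\\
\left|\,\|G_s^+u\|^2-V_s\right|&\le C^\ell\eps^{2s}\Delta^2.\label{eq:Mc}
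\end{align}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_s$. We use $1/\kappa\le s/\tau$ and $(\tau+\ell)/\kappa\le\ell$. It suffices to test against functions in $\cP_{3(\tau+\ell)}$. For such a function $u'$, put
\[
N_{u'}(\zeta)^2=\sum_{\beta\perp\zeta}\kappa^{-\eta(\beta)}\hat u'(\zeta+\beta)^2 .
\]
Then
\begin{equation}\label{eq:N}
\sum_\zeta N_{u'}(\zeta)^2=\sum_\nu(1+1/\kappa)^{\eta(\nu)}\hat u'(\nu)^2\le e^{3\ell}\|u'\|^2 .
\end{equation}

\emph{Splitting a matrix element.} Consider a nonzero product $\E[p_{\nu'}p_\delta p_\nu]$. Outside $\cV(\delta)$ we must have $\nu=\nu'$. Each vertex $v\in\cV(\delta)$ is of one of three kinds.
\begin{itemize}
\item It is \emph{created} if $\nu_v=0$. Then $\nu'_v=\delta_v$, and its factor is $1$.
\item It is \emph{annihilated} if $\nu'_v=0$. Then $\nu_v=\delta_v$, and its factor is $1$.
\item Otherwise it is \emph{preserved}. Then $|\nu_v-\nu'_v|\le\delta_v$. By part 3 of Lemma \ref{lem:tech}, its factor is at most $(2(\min(\nu_v,\nu_v')+\delta_v))^{\delta_v}/\omega_{v,\delta_v}$ in absolute value.
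\end{itemize}
Write $\delta=\alpha+\beta+\gamma$ for these three parts, so that $\nu'=\zeta'+\alpha$ and $\nu=\zeta+\beta$. Here $\cV(\zeta)=\cV(\zeta')\supseteq\cV(\gamma)$, both $\alpha$ and $\beta$ are disjoint from this set, and $|\zeta_v-\zeta'_v|\le\gamma_v$ for all $v$. For triples $(\gamma,\zeta,\zeta')$ with these properties, with $|\gamma|\le s$ and with all $\gamma_v\le\Gamma_s$, put
\[
\phi_\gamma(\zeta',\zeta)=\prod_{v\in\cV(\gamma)}\left(\frac{2(\min(\zeta_v,\zeta'_v)+\gamma_v)}{b_s\kappa}\right)^{\gamma_v},
\]
and put $\phi_\gamma=0$ otherwise. Let $\phi=\sum_\gamma\phi_\gamma$, restricted to $|\zeta|,|\zeta'|\le3(\tau+\ell)$.

The matrix $\phi$ is symmetric. Given $\gamma$ and $\zeta$, there are at most $3^s$ choices of $\zeta'$. Also $((z+c)/b_s)^c\le\binom{z+c}c$ for integers $z\ge0$ and $1\le c\le\Gamma_s$. Hence
\[
\sum_{\zeta'}\phi(\zeta',\zeta)\le12^s\prod_{v\in\cV(\zeta)}\sum_{c\ge0}\binom{\zeta_v+c}c(2\kappa)^{-c}
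=12^s\prod_{v\in\cV(\zeta)}\Big(1-\frac1{2\kappa}\Big)^{-\zeta_v-1}\le12^se^{2|\zeta|/\kappa}.
\]
It follows that $\|\phi\|\le C^\ell$.

\emph{Proof of \eqref{eq:Ma}.} Expand $\E[u'\xi_{\sigma,s}u]$ in the basis and split each matrix element as above. We have
\[
\frac{|\hat f(\alpha+\beta+\gamma+\sigma)|}{\omega_\gamma}=F_{s,\gamma+\sigma}(\alpha,\beta)\,\kappa^{-(\eta(\alpha)+\eta(\beta))/2}\,\omega_\sigma(b_s\kappa)^{-|\sigma|-|\gamma|}.
\]
For fixed $\gamma,\zeta,\zeta'$, bound the sum over $\alpha,\beta$ by Lemma \ref{lem:flat}. This gives
\[
|\E[u'\xi_{\sigma,s}u]|\le\eps^sM\omega_\sigma(b_s\kappa)^{-|\sigma|}\sum_{\zeta,\zeta'}\phi(\zeta',\zeta)N_{u'}(\zeta')N_u(\zeta).
\]
Now use \eqref{eq:N} and $\|\phi\|\le C^\ell$.

\emph{Proof of \eqref{eq:Mb}.} Test against a family $(u'_\sigma)_\sigma$. The terms with $\beta=\gamma=0$ make up $G_s^+$, so in $T_s$ we have $\beta+\gamma\ne0$. This time we use the entry $F_{s,\gamma}(\alpha+\sigma,\beta)$. Its row determines both $\alpha$ and $\sigma$, and $\eta(\alpha+\sigma)=\eta(\alpha)+1$. Summing over $\sigma,\alpha,\beta$ first, we obtain
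\[
\left|\langle (u'_\sigma)_\sigma,T_su\rangle\right|\le\eps^sM\kappa^{-1/2}\sum_{\zeta,\zeta'}\phi(\zeta',\zeta)\Big(\sum_\sigma N_{u'_\sigma}(\zeta')^2\Big)^{1/2}N_u(\zeta).
\]
Since $M\kappa^{-1/2}\le\sqrt s\,\Delta$, the bound follows.

\emph{Proof of \eqref{eq:Mc}.} By definition,
\[
\|G_s^+u\|^2=\sum_\sigma\ \sum_{\alpha+\nu=\alpha'+\nu'}\hat f(\alpha+\sigma)\hat f(\alpha'+\sigma)\hat u(\nu)\hat u(\nu'),
\]
where $\alpha\perp\nu$, $\alpha'\perp\nu'$, $\alpha,\alpha'\prec\sigma$ and $|\alpha|=|\alpha'|=s-|\sigma|$.

Suppose first that $\alpha\neq\alpha'$. They agree on their common vertices. Let $\theta$ be this common part plus $\sigma$. Then
\[
\alpha+\sigma=\theta+\beta',\qquad\alpha'+\sigma=\theta+\beta,\qquad\nu=\zeta+\beta,\qquad\nu'=\zeta+\beta'
\]
are sums of disjoint hyperedges, and $\theta,\beta,\beta'$ are nonzero. The tuple $(\theta,\beta,\beta',\zeta)$ determines the term. So these terms total at most
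\[
\sum_{\zeta,\theta}\Big(\kappa^{-1/2}\sum_{\beta\perp\zeta}F_{s,0}(\theta,\beta)\,\kappa^{-\eta(\beta)/2}|\hat u(\zeta+\beta)|\Big)^2\le\frac{\eps^{2s}M^2}\kappa\sum_\zeta N_u(\zeta)^2\le C^\ell\eps^{2s}\Delta^2
\]
in absolute value.

The terms with $\alpha=\alpha'$ sum to $\sum_\nu\hat u(\nu)^2(V_s-E_\nu)$, where $E_\nu$ is the sum of $\hat f(\alpha+\sigma)^2$ over the pairs with $\alpha\not\perp\nu$. For such a pair, $\alpha+\sigma=\theta+c\mathbf e_v$ with $v\in\cV(\nu)$, $c\in[s]$ and $0\ne\theta\perp\mathbf e_v$. The column $c\mathbf e_v$ of $F_{s,0}$ has norm at most $\eps^sM$, so $\sum_\theta\hat f(\theta+c\mathbf e_v)^2\le\eps^{2s}M^2/\kappa^2$. There are at most $2s(\tau+\ell)\le2s\ell\kappa$ such columns. Hence $0\le E_\nu\le C^\ell\eps^{2s}\Delta^2$.
\end{proof}

\subsection{The conditional variance}

Let $V=\sum_\sigma(\sum_s\xi_{\sigma,s})^2$. This is the total conditional variance of the martingale obtained from $f$ by exposing $Y_1,\dots,Y_n$ in order.

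\begin{lemma}[Conditional Variance Lemma]\label{lem:V}
$\Pr[V>(S+\Delta)^2]\le e^{-\tau}$.
\end{lemma}

\begin{proof}
Write $V-S^2=\sum_sW_s$, where
\[
W_s=\Big(\sum_\sigma\xi_{\sigma,s}^2-V_s\Big)+2Z_s,\qquad Z_s=\sum_\sigma\sum_{s'<s}\xi_{\sigma,s}\xi_{\sigma,s'} .
\]
Note that $W_s\in\cP_{2s}$. We claim that for unit vectors $u,u'\in\cP_{2(\tau+s)}$,
\begin{equation}\label{eq:W}
|\E[u'W_su]|\le(C\eps)^s\Delta(S+\Delta).
\end{equation}
By Lemma \ref{lem:mult} with $\ell=s$, on this space $T_s$ has norm at most $(C\eps)^s\Delta$. Moreover $G_{s'}^+$ and $G_{s'}$ have norm at most $C^s(S+\Delta)$ for all $s'\le s$.

The first part of $W_s$ contributes
\[
\langle T_su',G_su\rangle+\langle G_s^+u',T_su\rangle+\left(\langle G_s^+u',G_s^+u\rangle-V_s\E[u'u]\right).
\]
The last bracket is a symmetric bilinear form, so it is bounded by \eqref{eq:Mc}. Thus all three terms obey the bound in \eqref{eq:W}.

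For $Z_s$, let $\mathcal E_j$ be the span of the $p_\nu$ with $|\nu|=j$. Suppose that $u\in\mathcal E_j$ and $u'\in\mathcal E_{j'}$ with $j\le j'$. Then $\xi^+_{\sigma,s}u'\in\mathcal E_{j'+s-|\sigma|}$, while $\xi_{\sigma,s'}u\in\cP_{j+s'-|\sigma|}$. For $s'<s$ these are orthogonal, so
\[
|\E[u'Z_su]|=\Big|\sum_{s'<s}\langle T_su',G_{s'}u\rangle\Big|\le(C\eps)^s\Delta(S+\Delta).
\]
The left side is symmetric in $u$ and $u'$, so the bound also holds for $j>j'$. It vanishes if $|j-j'|>2s$. Hence the norm of the whole form is at most $4s+1$ times the bound for one block. This proves \eqref{eq:W}.

Consequently $\|W_su\|\le(C\eps)^s\Delta(S+\Delta)\|u\|$ for $u\in\cP_{2\tau}$. Let $k=\lceil\tau/s\rceil$ and apply this to $u=1,W_s,\dots,W_s^{k-1}$. By Markov's inequality and $2sk\ge s+\tau$,
\[
\Pr\left[|W_s|>2^{-s}\Delta(S+\Delta)\right]\le(2C\eps)^{2sk}\le(2C\eps)^{s+\tau}.
\]
For small $\eps$ these probabilities sum to at most $e^{-\tau}$. Outside these events, $V\le S^2+\Delta(S+\Delta)$.
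\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\E_i$ denote expectation over $Y_i$ alone, and let $\|\cdot\|_i$ be the corresponding $L^2$ norm. Put
\[
d_{i,s}=\sum_ap_{i,a}\,\xi_{a\mathbf e_i,s},\qquad d_i=\sum_sd_{i,s}.
\]
The $d_i$ are martingale differences, $f-\E f=\sum_id_i$, and $V=\sum_i\|d_i\|_i^2$. We truncate the $d_i$ separately for each $s$ and then apply Bernstein's argument. Put $\rho_s=e^{-3(\tau+s)}$.

\subsection{Truncating the differences}

For $\sigma=a\mathbf e_i$, let $B_{\sigma,s}=\eps^{s/2}M\omega_\sigma(b_s\kappa_s)^{-a}$. Write $\xi=\xi_{\sigma,s}$ and $k=\lceil\tau/s\rceil$. Apply \eqref{eq:Ma} with $\ell=s$ to $\xi,\dots,\xi^k$, which lie in $\cP_{\tau+s}$. For small $\eps$ we get
\begin{equation}\label{eq:xitail}
\E\left[\xi^2\one_{|\xi|>B_{\sigma,s}}\right]\le B_{\sigma,s}^{-2k}\,\E\xi^{2k+2}\le(C\eps)^{sk}\E\xi^2\le\rho_s^2\,\E\xi^2 .
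\end{equation}
Next let $y_s=3e^{12}(\tau+s)$. Part 2 of Lemma \ref{lem:tech} with $j=\lceil\tau\rceil+s$ shows that every polynomial $P=P(Y_i)$ of degree at most $s$ satisfies
\begin{equation}\label{eq:Ytail}
\E\left[P^2\one_{|Y_i|>y_s}\right]\le\rho_s^4\,\E P^2 .
\end{equation}

Let $P_{i,s}$ be obtained from $d_{i,s}$ by replacing each $\xi_{\sigma,s}$ with $\xi_{\sigma,s}\one_{|\xi_{\sigma,s}|\le B_{\sigma,s}}$. Given $Y_1,\dots,Y_{i-1}$, it is a polynomial in $Y_i$ of degree at most $s$, and $\|P_{i,s}\|_i\le\|d_{i,s}\|_i$. Define
\[
d_i'=\sum_sP_{i,s}\one_{|Y_i|\le y_s},\qquad\Theta_i=\sum_s\left(\|d_{i,s}-P_{i,s}\|_i+\rho_s\|d_{i,s}\|_i\right).
\]
By \eqref{eq:Ytail} we have $\|d_i-d_i'\|_i\le\Theta_i$. By \eqref{eq:xitail} and Minkowski's inequality,
\begin{equation}\label{eq:Theta}
\Big(\E\sum_i\Theta_i^2\Big)^{1/2}\le\sum_s2\rho_s\sqrt{V_s}\le e^{-3\tau}S .
\end{equation}

\subsection{Moments of the truncated differences}

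Only terms with $a\le\Gamma_s$ occur in $P_{i,s}$. By part 3 of Lemma \ref{lem:tech}, the $a$th term is at most
\[
\eps^{s/2}M\left(\frac{|Y_i|+a}{b_s\kappa_s}\right)^a
\]
in absolute value. In one of the $a$ factors we use $b_s\kappa_s\ge\tau q/s^2$. In the others we use $b_s\kappa_s\ge a(\tau+s)/s$. If $|Y_i|\le y_s$, the product of these other factors is at most $(Cs/a)^{a-1}\le(Ce)^s$. Summing over $a$ and $s$, for small $\eps$ we obtain
\begin{equation}\label{eq:jump}
|d_i'|\le\frac M{\tau q}(1+|Y_i|).
\end{equation}

Let $j\ge1$. By part 2 of Lemma \ref{lem:tech} and Minkowski's inequality, $\E[P^2(1+|Y_i|)^j]\le(q+j+1)^j\E P^2$ for every $P(Y_i)$ of degree at most $q$. If $P$ has degree at most $s$, then Cauchy--Schwarz and \eqref{eq:Ytail} also give
\[
\E\left[P^2\one_{|Y_i|>y_s}(1+|Y_i|)^j\right]\le\rho_s^2(q+2j+1)^j\,\E P^2 .
\]
Apply these two bounds to $d_i'=\sum_sP_{i,s}-\sum_sP_{i,s}\one_{|Y_i|>y_s}$. With $Q_i=(\|d_i\|_i+\Theta_i)^2$, we get
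\[
\E_i\left[d_i'^2(1+|Y_i|)^j\right]\le(q+2j+1)^jQ_i ,
\]
which also holds for $j=0$. Together with \eqref{eq:jump}, this yields
\begin{equation}\label{eq:bern}
\E_i|d_i'|^{j+2}\le j!\,J^jQ_i\quad(j\ge0),\qquad J=CM/\tau .
\end{equation}

\subsection{The martingale estimate}

For $|z|<1/J$, the bound \eqref{eq:bern} implies
\[
\log\E_ie^{z(d_i'-\E_id_i')}\le\E_i\left[e^{zd_i'}-1-zd_i'\right]\le\frac{z^2Q_i}{2(1-|z|J)}.
\]
Each $Q_i$ depends only on $Y_1,\dots,Y_{i-1}$. So, with $X=\sum_i(d_i'-\E_id_i')$,
\[
\E\exp\Big(zX-\frac{z^2}{2(1-|z|J)}\sum_iQ_i\Big)\le1 .
\]
For $Q,x>0$, Markov's inequality with $z=\pm1/(J+\sqrt{Q/(2x)})$ gives
\[
\Pr\Big[|X|>\sqrt{2xQ}+Jx\ \text{ and }\ \sum_iQ_i\le Q\Big]\le2e^{-x}.
\]

Take $x=\tau-1$ and $Q=(S+\Delta+e^{-2\tau}S)^2$. By Lemma \ref{lem:V} and \eqref{eq:Theta}, the event $\sum_iQ_i>Q$ has probability at most $e^{-\tau}+e^{-2\tau}$. The remainder $f-\E f-X$ is the sum of the martingale differences $(d_i-d_i')-\E_i(d_i-d_i')$. By \eqref{eq:Theta} its $L^2$ norm is at most $e^{-3\tau}S$, so its absolute value exceeds $e^{-2\tau}S$ with probability at most $e^{-2\tau}$.

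Hence, except with probability $2e^{1-\tau}+e^{-\tau}+2e^{-2\tau}\le e^{2-\tau}$,
\[
|f-\E f|\le\sqrt{2(\tau-1)}\,(S+\Delta+e^{-2\tau}S)+J\tau+e^{-2\tau}S\le\sqrt{2\tau}\,S+CM .
\]
The last step uses $(\sqrt{2\tau}+1)e^{-2\tau}\le1/\sqrt{2\tau}\le\sqrt{2\tau}-\sqrt{2(\tau-1)}$ for $\tau\ge2$. Replacing $R$ by $CR$ absorbs the constant in front of $M$ and proves the theorem. \qed

\medskip
\noindent\textbf{Remark.} For multilinear $f$ it suffices that the centered variables $Y_v-\E Y_v$ be strongly moment bounded. Run the proof with the orthogonal polynomials of these variables. The uncentered variables then enter only through \eqref{eq:basic} and \eqref{eq:onevar}, with all powers equal to one. The latter still holds, because $\Var Y_v\le2\E|Y_v-\E Y_v|\le4\E|Y_v|$ when $L=1$.

\section{Proof of Theorem \ref{thm:mb}}\label{sec:mb}

We first bound the variance. We then reduce to Theorem \ref{thm:main} by smoothing the variables.

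\begin{lemma}\label{lem:var}
For moment bounded variables with parameter $L$, we have $\Var f\le\mu_0\max_{r\in[q]}\mu_r(CLb_r)^r$.
\end{lemma}

\begin{proof}
Assume that $L=1$. The bound \eqref{eq:basic} and part 1 of Lemma \ref{lem:tech} do not use strong moment boundedness. We have
\[
f-\E f=\sum_{h\ne0}w'_h\prod_{v\in\cV(h)}\left(Y_v^{h_v}-\E Y_v^{h_v}\right).
\]
Terms with different vertex sets are orthogonal, and the numbers $2^{-|h|}$ sum to $1$ over the hyperedges with a given vertex set. So Cauchy--Schwarz gives $\Var f\le\sum_{h\ne0}2^{|h|}w_h'^2\,\E Y^{2h}$. Now use $|w'_h|\le\mu_{|h|}$, part 1 of Lemma \ref{lem:tech}, and \eqref{eq:basic} with $h_0=0$:
\[
\Var f\le\sum_{r=1}^q8^r\mu_r\sum_{j=1}^r\Gamma_r^{r-j}\binom qj\mu_0\le\mu_0\sum_{r=1}^qr(8e\,b_r)^r\mu_r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mb}]
Assume that $\tau>2$ and that $f$ is not constant. Let $U_1,\dots,U_n$ be uniform on $[0,2]$, independent of each other and of $Y$. Put $\tilde Y_v=U_vY_v$ and
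\[
\tilde f=\sum_h\frac{w_h}{\E[U^h]}\,\tilde Y^h .
\]
Then $\E[\tilde f\mid Y]=f$. Since $\E[U^h]\ge1$ for all $h$, we have $\mu_r(\tilde f,\tilde Y)\le\mu_r(f,Y)$ for $0\le r\le q$. By Lemma \ref{lem:smooth}, the $\tilde Y_v$ are strongly moment bounded with parameter $CL$.

Theorem \ref{thm:main} and Lemma \ref{lem:var} now give $\Pr[|\tilde f-\E f|>\Lambda(x)]\le e^{2-x}$ for all $x>0$, where
\[
\Lambda(x)=\max_r\sqrt{x\mu_0\mu_r(CLb_r)^r}+\max_r\mu_r\big(CLb_r(2+x/r)\big)^r .
\]
For $x\ge1$, the logarithmic derivatives of $\sqrt x$ and $(2+x/r)^r$ are at most $1/2$. Thus $\Lambda(\tau+y)\le e^{y/2}\lambda$ for $y\ge0$, where $\lambda=\Lambda(\tau)$. By Jensen's inequality,
\[
\E(|f-\E f|-\lambda)_+\le\E(|\tilde f-\E f|-\lambda)_+\le\int_0^\infty e^{2-\tau-y}\cdot\frac\lambda2e^{y/2}\,dy=\lambda e^{2-\tau}.
\]
Therefore $\Pr[|f-\E f|>2\lambda]\le e^{2-\tau}$, which is the claim.
\end{proof}

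\section{Examples of Strongly Moment Bounded Random Variables}\label{sec:examples}

If $|Z|\le L$, then $Z$ is clearly strongly moment bounded with parameter $L$. For unbounded variables we use the following criterion. Suppose that for every $d\ge0$ and every $P=P(Z)$ of degree at most $d$,
\begin{equation}\label{eq:crit}
\E[P^2Z^{2j}]\le(Kj)^{2j}\,\E P^2,\qquad j=d+1 .
\end{equation}
Then $Z$ is strongly moment bounded with parameter $K$, by Jensen's inequality for the probability measure with density $P^2/\E P^2$.

\begin{lemma}
A variable $Z$ with a log-concave density is strongly moment bounded with parameter $C\,\E|Z|$.
\end{lemma}

\begin{proof}
Carbery and Wright \cite[Theorem 7]{CW} show that if $P$ has degree at most $d$, where $d\ge1$, and $1\le r\le r'$, then $(\E|P|^{r'/d})^{1/r'}\le C(r'/r)(\E|P|^{r/d})^{1/r}$. Hence $\|P\|_4\le C^d\|P\|$ and $\|Z\|_{4j}\le Cj\,\E|Z|$. Now \eqref{eq:crit} follows from $\E[P^2Z^{2j}]\le\|P\|_4^2\|Z\|_{4j}^{2j}$.
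\end{proof}

\begin{lemma}
Poisson, binomial and geometric variables with mean $\lambda$ are strongly moment bounded with parameter $C(1+\lambda)$.
\end{lemma}

\begin{proof}
In the basis $(p_k)$, multiplication by $Z$ is tridiagonal with entries $x_k$ and $\sqrt{z_{k+1}}$, in the notation of \eqref{eq:rec}. So it suffices that these be at most $C(1+\lambda)(k+1)$ in absolute value. For the Poisson, binomial $B(N,p)$ and geometric laws on $\{0,1,\dots\}$, the pairs $(x_k,z_k)$ are respectively \cite[Chapter 9]{KLS}
\[
(k+\lambda,\ k\lambda),\qquad\big(Np+k(1-2p),\ k(N-k+1)p(1-p)\big),\qquad\big(k+(2k+1)\lambda,\ k^2\lambda(1+\lambda)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $Z$ be moment bounded with parameter $L$, and let $U$ be independent of $Z$ and uniform on $[0,2]$. Then $UZ$ is strongly moment bounded with parameter $CL$.
\end{lemma}

\begin{proof}
For all real $c_0,\dots,c_d$,
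\[
C^{-d}\sum_ac_a^2\le\E\Big(\sum_ac_aU^a\Big)^2\le C^d\sum_ac_a^2 .
\]
The upper bound is immediate. The lower bound holds because the orthonormal Legendre polynomials on $[0,2]$ of degree at most $d$ have coefficients of size at most $C^d$. Let $P(y)=\sum_{a\le d}c_ay^a$ and $j=d+1$. Conditioning on $Z$ and using moment boundedness, we get
\begin{align*}
\E[P(UZ)^2(UZ)^{2j}]&\le4^jC^d\sum_ac_a^2\,\E Z^{2a+2j}\le4^jC^d(4jL)^{2j}\sum_ac_a^2\,\E Z^{2a}\\
&\le4^jC^{2d}(4jL)^{2j}\,\E P(UZ)^2 .
\end{align*}
This is \eqref{eq:crit} with $K$ a constant multiple of $L$.
\end{proof}

\section{Examples Showing Tightness of the Bounds}\label{sec:tight}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $T\ge2$ be an integer and let $n=T^T$. Let $Y_v$ be symmetric, with $|Y_v|=T$ with probability $1/n$ and $|Y_v|=1$ otherwise. For $0\le i\le T$ we have $1\le\E|Y_v|^i\le2$, and for $i>T$ we have $|Y_v|\le i$. So $Y_v$ is moment bounded with parameter $2$.

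Here $\mu_1=0$, $\mu_2=1$ and $f-\E f=(T^2-1)(N-1)$, where $N$ has the binomial law $B(n,1/n)$. In particular $\Var f\le(T^2-1)^2$. Fix $\tau$ and let $T\to\infty$. The lower limit of the probability in question is at least the probability that a Poisson variable of mean $1$ is at least $K\sqrt\tau+2$. This is $\exp(-O_K(\sqrt\tau\log\tau))$, which exceeds $Ke^{-\tau}$ for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LB}]
\emph{Part 1.} Put $\rho=r/\sqrt{8K}$ and $m=\lceil q\tau/\rho^2\rceil\le2q\tau/\rho^2$. For independent uniform $0/1$ variables $Y_{il}$, let
\[
f=\prod_{i=1}^q\Big(\frac2m\sum_{l=1}^mY_{il}\Big).
\]
Then $\E f=1$ and $\mu_j=(2/m)^j$.

We first find a likely deviation. Let $x=\rho/(2q)\le1/2$, and let $\Pr'$ be the product law under which each variable equals $1$ with probability $(1+x)/2$. Under $\Pr'$, each factor of $f$ has mean $1+x$ and variance at most $1/m$. By the Paley--Zygmund inequality, the event $\mathcal A=\{f\ge(1+x)^q/2\}$ has $\Pr'[\mathcal A]\ge e^{-q/m}/4$. The density of $\Pr'$ has second moment $(1+x^2)^{qm}$, so Cauchy--Schwarz gives, for large $A$,
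\[
\Pr[\mathcal A]\ge\tfrac1{16}e^{-2q/m-qmx^2}\ge\tfrac1{16}e^{-3\tau/4}>e^{2-\tau}.
\]
On $\mathcal A$ we have $f-\E f\ge\frac12e^{\rho/3}-1$.

Now suppose that $\theta_j<b_j\kappa_j/A^2$ for all $j\in[r/A,r]$. Since $b_j\le2q/j$, we have $\mu_j^{1/j}Kb_j\le y/j$, where $y=r^2/(2\tau)\le r/(2A)$. Also $(y/j)^j\le ye^y$ for all $j\ge1$. So the first term in \eqref{eq:LB} is at most $\sqrt{\tau ye^y}\le re^{r/(4A)}$. For the second term,
\[
\mu_j^{1/j}Kb_j\kappa_j\le\frac{r^2}{j\min(j,\tau)} .
\]
Hence $\mu_j\theta_j^{\,j}\le1$ for $j>r$, and by assumption also for $r/A\le j\le r$. For $j<r/A$ we have $\mu_j\theta_j^{\,j}\le(r/j)^{2j}\le A^{2r/A}$. So the deviation in \eqref{eq:LB} is at most $re^{r/(4A)}+A^{2r/A}$. If $A$ is large in terms of $K$, this is less than $\frac12e^{\rho/3}-1$ for all $r\ge A$, which contradicts \eqref{eq:LB}.

\emph{Part 2.} Let $k=\lceil r/\Gamma_r\rceil\le2r/\Gamma_r$. Let $f=\prod_{i\le k}Y_i^{a_i}$, where $1\le a_i\le\Gamma_r$ and $\sum_ia_i=r$. Then $\mu_r=1$, $\mu_j=0$ for $j>r$, and $\mu_j\le r!$ for $j<r$. With probability $e^{-\tau/2}>e^{2-\tau}$, all the $Y_i$ exceed $\tau/(2k)$, and then $f>(\tau/(2k))^r$. The sum of $\E f$ and the deviation in \eqref{eq:LB} is at most $\theta_r^r+O_{q,K}(\tau^{r-1/2})$. For large $\tau$ this forces
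\[
\theta_r\ge\frac\tau{3k}\ge\frac{\Gamma_r\tau}{6r}\ge\frac{\Gamma_r\kappa_r}7 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AB} L. Accardi and M. Bo\.zejko, Interacting Fock spaces and Gaussianization of probability measures, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 1 (1998), 663--670.
\bibitem{Adamczak} R. Adamczak, Moment inequalities for $U$-statistics, \emph{Ann. Probab.} 34 (2006), 2288--2314.
\bibitem{AW} R. Adamczak and P. Wolff, Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order, \emph{Probab. Theory Related Fields} 162 (2015), 531--586.
\bibitem{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$, \emph{Math. Res. Lett.} 8 (2001), 233--248.
\bibitem{DHWZ} G. Dai, Y. He, K. Wang and Y. Zhu, Concentration of bounded sparse chaoses and sparse Khatri--Rao embeddings, arXiv:2609.28875.
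\bibitem{DW} G. Dai and K. Wang, Sparsity-adaptive concentration inequalities for random polynomials, arXiv:2606.24090.
\bibitem{Freedman} D. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.
\bibitem{GSS} F. G\"otze, H. Sambale and A. Sinulis, Concentration inequalities for polynomials in $\alpha$-sub-exponential random variables, arXiv:1903.05964.
\bibitem{HH} J. H\k{a}z{\l}a and T. Holenstein, Upper tail estimates with combinatorial proofs, arXiv:1405.2349.
\bibitem{KV} J. H. Kim and V. H. Vu, Concentration of multivariate polynomials and its applications, \emph{Combinatorica} 20 (2000), 417--434.
\bibitem{KLS} R. Koekoek, P. Lesky and R. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.
\bibitem{Latala} R. Lata{\l}a, Estimates of moments and tails of Gaussian chaoses, \emph{Ann. Probab.} 34 (2006), 2315--2331.
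\bibitem{Maurer} A. Maurer, A Bernstein-type inequality for functions of bounded interaction, arXiv:1701.06191.
\bibitem{Meller} R. Meller, Moment estimates for chaoses with regular moment growth, arXiv:2610.05829.
\bibitem{Minsker} S. Minsker, $U$-statistics of growing order and sub-Gaussian mean estimators with sharp constants, arXiv:2202.11842.
\bibitem{SS1} W. Schudy and M. Sviridenko, Concentration and moment inequalities for polynomials of independent random variables, arXiv:1104.4997; extended abstract in SODA 2012.
\bibitem{SS2} W. Schudy and M. Sviridenko, Bernstein-like concentration and moment inequalities for polynomials of independent random variables: multilinear case, arXiv:1109.5193.
\bibitem{Vu} V. H. Vu, Concentration of non-Lipschitz functions and applications, \emph{Random Structures Algorithms} 20 (2002), 262--316.
\bibitem{Warnke} L. Warnke, On the missing log in upper tail estimates, arXiv:1612.08561.
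\end{thebibliography}

\end{document}
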